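\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\sn{\mathsf{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Trace theorem in kinetic Sobolev spaces]{Trace theorem and inflow problem for local and non-local equations in kinetic Sobolev spaces}
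\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the boundary traces of the kinetic Sobolev spaces of order $s\in(0,1]$ and exponent $p\in(1,\infty)$ on a half space and, for $s\ge 1/2$ and bounded velocities, on $C^{1,1/(2s)}$ domains. They form a Besov space of order $s(1-2/p)$ for the kinetic distance and the flux measure, and there is a bounded linear extension operator. For $p=2$ and $s<1/2$, we show that the natural trace estimate fails on every bounded $C^{1,1}$ domain in dimension $d\ge2$, and we find the optimal weight. We apply the results to the inflow problem with measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

We determine the boundary values of functions $f(t,x,v)$ such that
\[
f\in L_p\big(\bR\times\Omega;W_p^s(\bR^d)\big),\quad (\partial_t+v\cdot\nabla_x)f\in L_p\big(\bR\times\Omega;W_p^{-s}(\bR^d)\big),
\]
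where $\Omega\subset\bR^d$, $0<s\le1$, and $1<p<\infty$. This class, denoted by $\cW_p$, is the solution space for kinetic Fokker--Planck equations in divergence form when $s=1$. When $s<1$, it plays the same role for non-local equations modelled on the Boltzmann equation without cut-off. On the whole space, embeddings and initial traces for spaces of this kind are understood; see \cite{AN,Bou}. On a domain, a theory with non-zero inflow requires knowing which data are boundary values of elements of $\cW_p$. This is the kinetic trace problem. Its difficulty comes from the grazing set $\{v\cdot\sn=0\}$, where $\sn$ is the outer normal and the transport field is tangent to the boundary. For $s=1$ and $p=2$, the question whether the trace lies in $L_2(|v\cdot\sn|)$ was asked in \cite[Question 1.8]{AAMN} and recently answered by Niebel and Valentini \cite{NV}. We know of no description of the traces for $p\neq2$, and of no proof of the $L_2(|v\cdot \sn|)$ estimate on curved domains for $s<1$.

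In this paper we solve the problem for all $s$ and $p$ on a half space. We also solve it, locally in $v$, for $s\ge1/2$ and all $p$ on $C^{1,1/(2s)}$ domains (Theorem \ref{main}). The underlying fact is that the flux measure $d\mu=|v\cdot\sn|\,dt\,dS\,dv$ is Ahlfors regular of codimension $2s$ for the kinetic distance, even at grazing points. The trace space is the corresponding Besov space of order $s(1-2/p)$ if $p>2$. It is $L_2(\mu)$ if $p=2$, and a dual space of negative order if $p<2$. There is a bounded linear extension operator, and functions in $\cW_p$ extend to the whole phase space. The conditions on $s$ and $\partial\Omega$ are sharp for $p=2$ and $d\ge2$ (Theorem \ref{sharp}). In particular, on a smooth bounded domain the $L_2(\mu)$ estimate holds exactly when $s\ge1/2$, and for $s<1/2$ the optimal weight is $|v\cdot\sn|^{2-2s}$. As an application, we characterize the inflow data on a half space for which an equation with measurable coefficients has a solution in $\cW_p$, for $p=2$ and, when $s=1$, for $p$ slightly larger than $2$.

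Our method comes from the parabolic trace theorem of D.~Kim, K.-H.~Kim, and K.~Woo \cite{KKW}. They compare a function with one-sided mollifications and write the difference as an integral along paths. The time derivative, which is only a divergence, is then moved onto the mollifier. Three changes are needed here. First, $\nabla_xf$ is not controlled, and we recover it inside the representation from H\"ormander's commutator identity. Second, the mollifier has to be shifted forward or backward in time according to the sign of $v\cdot\sn$. Third, the distance to the boundary does not vanish on any velocity section of the domain. Hence a weighted bound for $(\partial_t+v\cdot\nabla_x)f$ does not make it a divergence in $v$, and a Whitney-type extension need not belong to $\cW_p$. Instead, we obtain the extension operator for $p$ as the adjoint of the representation formula for $p/(p-1)$.

Traces of kinetic energy spaces go back to the one-dimensional result of Baouendi and Grisvard \cite{BG}. Silvestre \cite{Sil} proved a local estimate with the weight $\min\{|v\cdot\sn|,|v\cdot\sn|^2\}$, and Ouyang and Silvestre \cite{OS} gave an estimate of this kind in the non-local case. The closest work is \cite{NV}, which concerns $s=1$ and $p=2$; see also \cite{ES} for velocities on a sphere. It is shown in \cite{NV} that the $L_2(\mu)$ estimate holds on a half space and, for bounded velocities, on $C^{1,1/2}$ domains. It is also shown that the exponent $1/2$ is sharp and that on bounded domains the restriction on the velocities cannot be dropped. We claim nothing new for $(s,p)=(1,2)$. We borrow two ideas from \cite{NV}: to combine a Hardy inequality at the grazing set with a multiplier when $p=2$, and to build counterexamples from packets which are constant along characteristics. Our treatment of Besov spaces on a regular set follows Jonsson and Wallin \cite{JW}; see \cite{DGN} for vector fields without drift. Mollification along kinetic paths is used for interior inequalities in \cite{DMNZ}, and our average over paths is the one in Bogovski\u{\i}'s formula \cite{Bog}. Higher integrability of $\nabla_vf$ in the interior is due to \cite{GIMV,GIM}.

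Section \ref{setting} contains the definitions and the main theorems, and Section \ref{pre} describes the geometry of the boundary. The trace and extension operators are constructed in Sections \ref{trace} and \ref{exten}. The main theorems are proved in Section \ref{proofs}, and the inflow problem is treated in Section \ref{app}.

We write $z=(t,x,v)\in\bR^{1+2d}$, $Y=\partial_t+v\cdot\nabla_x$, $p'=p/(p-1)$, and $\bR^d_+=\{x_1>0\}$. All functions are real. The letter $N$ stands for constants which may change from line to line, and $a\simeq b$ means $a/N\le b\le Na$.

\section{Function spaces and main results}\label{setting}

Fix $0<s\le1$ and $1<p<\infty$. Put $\cO=\bR\times\Omega\times\bR^d$ and $\Gamma=\bR\times\partial\Omega\times\bR^d$. On $\Gamma$ we use the measures
\[
d\Sigma=(v\cdot\sn)\,dt\,dS\,dv,\quad d\mu=|v\cdot\sn|\,dt\,dS\,dv,
\]
and we set $\Gamma_\pm=\{\pm v\cdot\sn>0\}$. Let $\cC$ be the set of restrictions to $\overline\cO$ of functions in $C_0^\infty(\bR^{1+2d})$. Define $D_p^1f=|\nabla_vf|$ and, for $s<1$,
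\[
D_p^sf(z)=\Big(\int_{\bR^d}\frac{|f(t,x,v)-f(t,x,v')|^p}{|v-v'|^{d+sp}}\,dv'\Big)^{1/p}.
\]

\begin{definition}
Let $X_p=L_p(\bR\times\Omega;W_p^s(\bR^d))$ with $\|f\|_{X_p}^p=\int_\cO(|f|^p+|D^s_pf|^p)$. This space is reflexive, and $X_{p'}^*=L_p(\bR\times\Omega;W_p^{-s}(\bR^d))$. We set
\[
\cW_p=\{f\in X_p:Yf\in X_{p'}^*\},\quad \|f\|_{\cW_p}=\|f\|_{X_p}+\|Yf\|_{X_{p'}^*}.
\]
The \emph{trace} of $f\in\cW_p$ is the functional
\[
(\cT f,u)=\langle Yf,u\rangle+\int_\cO fYu,\quad u\in\cC.
\]
\end{definition}

If $f\in\cC$, then $(\cT f,u)=\int_\Gamma fu\,d\Sigma$ by the divergence theorem. The kinetic distance is the symmetric quasi-metric
\[
\rho(z,z')=\max\Big\{|t-t'|^{\frac1{2s}},\ \big|x-x'-\tfrac{t-t'}2(v+v')\big|^{\frac1{1+2s}},\ |v-v'|\Big\}.
\]
Its balls $B_r(z)$ have volume $|B_1(0)|r^Q$, where
\[
Q=m+2s,\quad m=(2+2s)d.
\]

\begin{definition}\label{besov}
For $p>2$, put $\sigma=s(1-2/p)$ and let $\cB_p$ be the space of functions on $\Gamma$ with
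\[
\|g\|_{\cB_p}^p=\int_\Gamma|g|^p\,d\mu+\iint_{\rho(z,z')<1}\frac{|g(z)-g(z')|^p}{\rho(z,z')^{m+\sigma p}}\,d\mu(z)\,d\mu(z')<\infty.
\]
Set $\cB_2=L_2(\Gamma,\mu)$, and $\cB_p=\cB_{p'}^*$ for $p<2$. The pairing $(g,g')$ between $\cB_p$ and $\cB_{p'}$ is $\int_\Gamma gg'\,d\Sigma$ if $p=2$, and the duality otherwise. For $p<2$, a function $g$ is identified with the functional $g'\mapsto\int_\Gamma gg'\,d\Sigma$.
\end{definition}

\begin{assumption}\label{dom}
One of the following holds.
\begin{enumerate}
\item[(H)] $\Omega=\bR^d_+$.
\item[(C)] $s\ge1/2$, and $\Omega$ is an open set with compact boundary of class $C^{1,1/(2s)}$.
\end{enumerate}
The function $\chi=\chi(v)$ belongs to $C_0^\infty(\bR^d)$. In case (H) we also allow $\chi\equiv1$.
\end{assumption}

\begin{theorem}[Trace theorem]\label{main}
Let $0<s\le1$ and $1<p<\infty$, and let Assumption \ref{dom} hold.

{\rm(i)} There is a unique bounded linear operator $\cT_\chi:\cW_p\to\cB_p$ such that $\cT_\chi u=\chi u|_\Gamma$ for $u\in\cC$. We have $\cT(\chi f)=\cT_\chi f$ on $\cC$, and
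\begin{equation}\label{green}
\langle Yf,\chi^2u\rangle+\langle Yu,\chi^2f\rangle=(\cT_\chi f,\cT_\chi u),\quad f\in\cW_p,\ u\in\cW_{p'}.
\end{equation}

{\rm(ii)} There is a bounded linear operator $\cS_\chi:\cB_p\to\cW_p$ such that $\cT\cS_\chi g=\chi g$, that is, $(\cT\cS_\chi g,u)=(g,\chi u)$ for $u\in\cC$. In case {\rm(H)}, $\cT_1\cS_1$ is the identity on $\cB_p$.

{\rm(iii)} There is a bounded linear operator $\cE_\chi$ from $\cW_p$ to the corresponding space on $\bR^{1+2d}$ such that $\cE_\chi f=\chi f$ in $\cO$.

The norms of these operators are at most $N=N(d,s,p,\Omega,\chi)$.
\end{theorem}

\begin{remark}
On the whole space, if $s=1$ or $p=2$, functions in $\cW_p$ have $s/(1+2s)$ derivatives in $x$ in $L_p$ \cite{AN,Bou}. By (iii), this holds for $\chi f$ up to $\Gamma$, with no boundary condition. Extension by zero, which is used in \cite{KW} to gain integrability, leaves a singular source on $\Gamma$.
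\end{remark}

\begin{theorem}[Sharpness]\label{sharp}
Let $d\ge2$, $\beta\ge1$, and $2\le R<\infty$. Consider the estimate
\begin{equation}\label{weighted}
\int_\Gamma u^2|v\cdot\sn|^\beta\,dt\,dS\,dv\le N\|u\|_{\cW_2}^2
\end{equation}
for all $u\in\cC$ vanishing for $|v|>R$.

{\rm(i)} If $s<1/2$ and $\Omega$ is any bounded $C^{1,1}$ domain, then \eqref{weighted} holds if and only if $\beta\ge2-2s$.

{\rm(ii)} If $s\ge1/2$ and $0<\alpha<1/(2s)$, then \eqref{weighted} with $\beta=1$ fails on some bounded $C^{1,\alpha}$ domain.
\end{theorem}

For $s<1/2$ and curved boundaries, we do not identify the exact trace space.

\section{Preliminaries}\label{pre}

Assumption \ref{dom} is in force in Sections \ref{pre}--\ref{exten}.

\begin{lemma}\label{dense}
The space $\cC$ is dense in $\cW_p$.
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(\bR^d)$ equal one near zero. Multiplication by $\eta(v/j)$ commutes with $Y$ and is uniformly bounded on $X_p$ and $X_{p'}^*$. It converges strongly to the identity on $X_p$, and on $X_{p'}^*$ because $L_p$ is dense there. So we may assume that $f$ has bounded support in $v$. After a cut-off in $(t,x)$ and a partition of unity in $x$, its support is bounded and lies either away from $\Gamma$ or in a patch where $\Omega$ is the region above a graph.

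Convolve $f$ in $(t,x)$ with a one-sided mollifier which only uses values in $\cO$. This commutes with $Y$ and converges in both Bochner spaces. The resulting function $f$ satisfies $\partial_tf,\nabla_xf\in L_p$. Hence its mollifications in $v$, which lie in $\cC$, converge in $X_p$, and their $Y$-derivatives converge in $L_p$.
\end{proof}

For $w=(\tau,y,\xi)\in\bR^{1+2d}$ and $r>0$, set
\[
\Pi_{z,r}w=(t+r^{2s}\tau,\ x+r^{1+2s}y+r^{2s}\tau v,\ v+r\xi).
\]
This affine map has Jacobian $r^Q$, multiplies $\rho$ by $r$, and satisfies $\Pi_{z,r}\circ\Pi_{w,\lambda}=\Pi_{z',\lambda r}$ with $z'=\Pi_{z,r}w$. Moreover, with $Y_w=\partial_\tau+\xi\cdot\nabla_y$,
\begin{equation}\label{scale}
Y_w(u\circ\Pi_{z,r})=r^{2s}(Yu)\circ\Pi_{z,r},\quad \nabla_\xi(u\circ\Pi_{z,r})=r(\nabla_vu)\circ\Pi_{z,r}.
\end{equation}
We call $\varphi$ a \emph{bump at $(z,r)$} if $\varphi\circ\Pi_{z,r}$ lies in a bounded subset of $C_0^\infty(\bR^{1+2d})$ which is independent of $z$ and $r$. Such a function is also a bump at $(z',r')$ if $\rho(z,z')\le Nr$ and $r'\simeq r$. It is supported in $B_{Nr}(z)$, and
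\begin{equation}\label{bump}
\begin{gathered}
|\varphi|+r|\nabla_v\varphi|+r^{2s}|Y\varphi|+r^sD^s_{p'}\varphi\le N,\\
|\varphi(\zeta)-\varphi(\zeta')|\le N\min\{1,\rho(\zeta,\zeta')/r\}^s.
\end{gathered}
\end{equation}

We shall work on the product space $Z_p=X_p\times X_{p'}^*$, which contains $\cW_p$ as the set of pairs $(u,Yu)$. The next lemma lets us treat all $s$ at once.

\begin{lemma}\label{major}
For $(u,h)\in Z_p$ there is a function $H\ge|u|$ on $\cO$ with $\|H\|_{L_p}\le N\|(u,h)\|_{Z_p}$ such that every bump $\varphi$ at $(z,r)$, $r\le1$, satisfies
\[
r^{s}|\langle h,\varphi\rangle|+r^{1-s}\Big|\int_\cO u\nabla_v\varphi\Big|\le N\int_{\cO\cap\supp\varphi}H.
\]
\end{lemma}

\begin{proof}
If $s=1$, write $h=G_0+\Div_vG$ with $G_0,G\in L_p$, and take $H=|u|+|\nabla_vu|+|G_0|+|G|$.

Let $s<1$. By the Hahn--Banach theorem there are $G_0$ and $G$, with $L_p$ norms at most $N\|h\|$, such that
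\[
\langle h,\varphi\rangle=\int_\cO G_0\varphi+\int_\cO\int_{\bR^d}G(t,x,v,v')\frac{\varphi(t,x,v)-\varphi(t,x,v')}{|v-v'|^{s+d/p'}}\,dv'\,dz.
\]
Take
\[
H=|u|+D_p^su+|G_0|+\|G(t,x,v,\cdot)\|_{L_p}+\|G(t,x,\cdot,v)\|_{L_p}.
\]
The last integrand vanishes unless $(t,x,v)$ or $(t,x,v')$ lies in $\supp\varphi$. H\"older's inequality in the other velocity and \eqref{bump} give the bound for $h$. For the second term, fix $(t,x)$ and subtract from $u$ its mean $\bar u$ over a ball of radius $Nr$ containing the $v$-support of $\varphi$. On this ball $|u-\bar u|\le Nr^sD_p^su$, and the bound follows.
\end{proof}

We now describe the boundary. In case (H), put $\psi(x)=x_1$ and $R=\infty$, and call every point \emph{admissible}. In case (C), take a bounded $\psi\in C^{1,1/(2s)}(\bR^d)$ and $c_0>0$ such that $\Omega=\{\psi>0\}$ and $|\nabla\psi|\ge1$ on $\{|\psi|\le c_0\}$. Take $R$ with $\supp\chi\subset\{|v|\le R\}$, and call $z$ admissible if $|\psi(x)|\le c_0$ and $|v|\le R+1$. Let $\cO_R$ and $\Gamma_R$ be the parts of $\cO$ and $\Gamma$ where $|v|\le R$. Set
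\[
\nu(z)=v\cdot\nabla\psi(x),\quad \Delta_z(r)=r^{2s}(r+|\nu(z)|),
\]
and define $\delta(z)\ge0$ for $z\in\overline\cO$ by $\Delta_z(\delta(z))=\psi(x)$. This is our substitute for the kinetic distance to $\Gamma$. Implicit differentiation shows that $\delta$ is Lipschitz in $v$.

For an admissible $z$ and $r>0$, write
\[
P=r^{-1-2s}\psi\circ\Pi_{z,r},\quad \vartheta=1+|\nu(z)|/r,\quad e=\nabla\psi(x)/|\nabla\psi(x)|.
\]
The function $P$ does not depend on $\xi$. If $|\tau|\le\Lambda$ and $r|y|\le1$, then in case (C) the position of $\Pi_{z,r}w$ is within $N(\Lambda)r^{2s}$ of $x$. By the H\"older continuity of $\nabla\psi$,
\begin{equation}\label{flat}
\begin{gathered}
|\partial_\tau P-\nu(z)/r|\le N(\Lambda),\quad|\nabla_yP-\nabla\psi(x)|\le N(\Lambda)r,\\
\nu\circ\Pi_{z,r}=r(\partial_\tau P+\xi\cdot\nabla_yP).
\end{gathered}
\end{equation}
In case (H) this holds for all $w$ and $r$ with $N(\Lambda)=0$. Consequently, for small $r$ and $\zeta\in B_{\Lambda r}(z)$,
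\begin{equation}\label{osc}
|\nu(\zeta)-\nu(z)|\le Nr,\quad|\psi(\zeta)-\psi(z)|\le N\Delta_z(r),\quad\Delta_\zeta(r)\simeq\Delta_z(r).
\end{equation}
If also $z,\zeta\in\overline\cO$, then
\begin{equation}\label{delta}
\delta(z)\le r\ \Rightarrow\ \delta(\zeta)\le Nr,\qquad \psi(\zeta)\ge\Delta_z(r)/\Lambda\ \Rightarrow\ \delta(\zeta)\ge r/N.
\end{equation}

\begin{lemma}\label{meas}
There is $r_*\in(0,1]$ such that, for admissible $z$, $r\le r_*$, and $0<\varepsilon\le1$, the following hold.
\begin{enumerate}
\item[(a)] $\mu(B_r(z))\le Nr^m$, and $\mu(B_r(z))\ge r^m/N$ if $z\in\Gamma$.
\item[(b)] $|B_r(z)\cap\cO\cap\{\delta\le\varepsilon r\}|\le N\varepsilon^{2s}r^Q$.
\item[(c)] $|B_r(z)\cap\cO\cap\{\max(\delta,|\nu|)\le\varepsilon r\}|\le N\varepsilon^{2+2s}r^Q$.
\end{enumerate}
The upper bound in {\rm(a)} holds for all $r\le1$ if $z\in\Gamma_R$.
\end{lemma}

\begin{proof}
We use the coordinates $w$, in which the ball becomes $B_1(0)$. This set contains $\{|w|\le1/2\}$ and lies in $\{|\tau|\le1,|y|\le2,|\xi|\le1\}$. On the latter set, \eqref{flat} gives $e\cdot\nabla_yP\ge1/2$ and $|\nabla P|\le N\vartheta$. Let $w_*$ be the coordinate $\tau$ if $\vartheta$ is large, and $y\cdot e$ otherwise. In both cases $|\partial_{w_*}P|\ge\vartheta/N$.

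On the set in (b) we have $0<P\le N\varepsilon^{2s}\vartheta$, and we integrate first in $w_*$. On the set in (c) we have $0<P\le2\varepsilon^{1+2s}$ and $|\partial_\tau P+\xi\cdot\nabla_yP|\le\varepsilon$. Here we integrate first in $\xi$ and then in $y\cdot e$.

For (a), the surface $\{P=0\}$ is a graph over the variables $w^\perp$ other than $w_*$, and in these variables
\[
d\mu=r^m\,\frac{|\partial_\tau P+\xi\cdot\nabla_yP|}{|\partial_{w_*}P|}\,dw^\perp.
\]
The fraction is bounded, which gives the upper bound. If $z\in\Gamma$, then $P(0)=0$. Since $|\nabla P|\le N|\partial_{w_*}P|$, the graph is defined over a fixed neighbourhood of $w^\perp=0$ and stays in $\{|w|\le1/2\}$ there. The integral of the numerator over a fixed ball in $\xi$ is at least $|\nabla P|/N$. This gives the lower bound. The last assertion follows by covering.
\end{proof}

Below, radii are multiplied by finitely many fixed constants. Once these are chosen, we fix an integer $k_0$ and put $r_k=2^{-k}$, $\bar r=r_{k_0}$. We take $\bar r$ so small that \eqref{flat}--\eqref{delta} and Lemma \ref{meas} apply to all these multiples of any $r\le\bar r$. We also require that points of $\cO_R$ with $\delta\le\bar r$, and all points within these distances from them, are admissible.

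\section{Trace operator}\label{trace}

The following proposition gives the trace estimate. It is stated on $Z_p$ because we shall need its adjoint.

\begin{proposition}\label{prop}
There is a bounded linear operator $\cP_p:Z_p\to\cB_p$ such that $\cP_p(u,Yu)=\chi u|_\Gamma$ for all $u\in\cC$.
\end{proposition}

We prove it after three lemmas. Fix a non-negative $\phi\in C_0^\infty(\{|w|<1/2\})$ with unit integral. For an admissible $z\in\overline\cO$ and $r\le\bar r$, define
\[
u_r(z)=\int u(\Pi_{z,r}w)\,\phi(w-w_z)\,dw,\quad w_z=(\pm1,Le,0),
\]
where the sign is $+$ if $\nu(z)\ge0$ and $-$ otherwise. On the support of the integrand, \eqref{flat} gives
\[
P\ge P(0)+\frac{|\nu(z)|}{2r}+L-N,
\]
with $N$ independent of $L$ as long as $r(L+1)\le1$. We fix $L$ so that $P\ge\vartheta/2$ there. Thus $u_r(z)$ only uses points where $\psi\ge\Delta_z(r)/2$.

\begin{lemma}[Integral representation]\label{rep}
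Let $z,z'\in\overline\cO$ be admissible, $\rho(z,z')\le\Lambda r$, and $r/2\le r'\le r\le\bar r$. There is a linear functional $\cL$ on $Z_p$, depending on $(z,z')$ in a Borel way, such that
\[
\cL(u,Yu)=u_r(z)-u_{r'}(z')\quad\text{for }u\in\cW_p,
\]
\[
|u_r(z)|+r^{-s}|\cL(u,h)|\le NH_r(z),\quad H_r(z):=r^{-Q}\int_{U(z,r)}H.
\]
Here $H$ is from Lemma \ref{major}, $U(z,r)=\cO\cap B_{Nr}(z)\cap\{\delta\ge r/N\}$, and $N$ also depends on $\Lambda$.
\end{lemma}

\begin{proof}
Put $\hat u=u\circ\Pi_{z,r}$. Then $u_r(z)=\int\hat u\phi_0$ and $u_{r'}(z')=\int\hat u\phi_1$, where $\phi_0$ and $\phi_1$ are probability densities in a fixed bounded subset of $C_0^\infty$. By \eqref{osc}, $P\ge\vartheta/N$ on both supports. For $w_i\in\supp\phi_i$, consider the path
\[
\gamma(\lambda)=(1-\lambda)w_0+\lambda w_1+L'\lambda(1-\lambda)(0,e,0),\quad0\le\lambda\le1.
\]
By \eqref{flat}, $e\cdot\nabla_yP\ge1/2$, and $P$ is the sum of an affine function and a function with Lipschitz constant $N$. The latter constant is independent of $L'$ for small $r$. Hence
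\[
P(\gamma(\lambda))\ge(1-\lambda)P(w_0)+\lambda P(w_1)+\lambda(1-\lambda)(L'/2-N).
\]
We fix $L'=2N$. Then $P\ge\vartheta/N$ on all the paths, so by \eqref{delta} their images under $\Pi_{z,r}$ lie in $U(z,r)$.

Define a vector field $\Psi=(\Psi^\tau,\Psi^y,\Psi^\xi)$ by requiring, for all test fields $\Xi$,
\[
\int\Psi\cdot\Xi\,dw=\int_0^1\iint\Xi(\gamma(\lambda))\cdot\gamma'(\lambda)\,\phi_0(w_0)\phi_1(w_1)\,dw_0\,dw_1\,d\lambda.
\]
Change variables from $w_0$ to $\gamma(\lambda)$ when $\lambda\le1/2$, and from $w_1$ to $\gamma(\lambda)$ when $\lambda>1/2$. This shows that $\Psi$ lies in a fixed bounded subset of $C_0^\infty$ and is supported on the union of the paths. Taking $\Xi$ to be a gradient gives $\Div_w\Psi=\phi_0-\phi_1$.

Put $J=\Psi^y-\xi\Psi^\tau$. Since $\Div_yJ=\Div_\xi(Y_wJ)-Y_w\Div_\xi J$, we obtain
\[
\phi_0-\phi_1=Y_w(\Psi^\tau-\Div_\xi J)+\Div_\xi(\Psi^\xi+Y_wJ).
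\]
Let $b$ and $a$ be the two expressions in parentheses, composed with $\Pi_{z,r}^{-1}$. They are bumps at $(z,r)$ supported in $U(z,r)$. By \eqref{scale},
\[
u_r(z)-u_{r'}(z')=r^{-Q}\int_\cO u\,(r^{2s}Yb+r\Div_va).
\]
Therefore we set
\[
\cL(u,h)=r^{1-Q}\int_\cO u\Div_va-r^{2s-Q}\langle h,b\rangle.
\]
The estimate follows from Lemma \ref{major}. All choices were explicit, which gives the Borel dependence.
\end{proof}

\begin{lemma}[Hardy inequality]\label{hardy}
Let $p\le2$. Put $\omega=\min\{\bar r,\delta\}$ if $p<2$, and $\omega=\min\{\bar r,\max(\delta,|\nu|)\}$ if $p=2$. There is a bounded linear operator $\cR:Z_p\to L_p(\cO_R)$ such that $\cR(u,Yu)=\omega^{-s}u$ for $u\in\cC$.
\end{lemma}

\begin{proof}
Where $\omega=\bar r$, put $\cR(u,h)=\bar r^{-s}u$. Now let $z\in\cO_R$ and $\omega(z)<\bar r$. Let $\cL_{z,k}$ be the functional of Lemma \ref{rep} with $z'=z$, $r=r_k$, and $r'=r_{k+1}$, and put
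\[
\cR(u,h)(z)=\omega(z)^{-s}\Big(u_{\bar r}(z)-\sum_{k\ge k_0}\cL_{z,k}(u,h)\Big).
\]
If $u\in\cC$ and $h=Yu$, the sum telescopes and we get $\omega^{-s}u$. In general,
\[
|\cR(u,h)(z)|\le N\omega(z)^{-s}\sum_{k\ge k_0}r_k^sH_{r_k}(z).
\]
Let $k(z)$ be the least $k$ with $r_k\le\omega(z)$. The terms with $k\ge k(z)$ contribute at most $N$ times the maximal function of $H1_\cO$ over kinetic balls, which is bounded in $L_p$. The others contribute at most $N\sum_{l\ge1}2^{ls}T_l(z)$, where $T_l(z)=H_{r_{k(z)-l}}(z)$ if $k(z)-l\ge k_0$, and $T_l(z)=0$ otherwise.

Suppose that $k(z)-l=k$ and $\zeta\in U(z,r_k)$. Then $\delta(z)\le\omega(z)<2^{1-l}r_k$, so $\delta(\zeta)\simeq r_k$ by \eqref{delta}. By Lemma \ref{meas}, for fixed $\zeta$ and $k$ the set of such $z$ has measure at most $N2^{-\kappa l}r_k^Q$. Here $\kappa=2s$ if $p<2$, and $\kappa=2+2s$ if $p=2$. Jensen's inequality and Fubini's theorem yield
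\[
\int T_l^p\le N2^{-\kappa l}\sum_k\int_{\{\delta\simeq r_k\}}H^p\le N2^{-\kappa l}\|H\|_{L_p}^p.
\]
In both cases $\kappa>sp$, so the sum over $l$ converges.
\end{proof}

Next we decompose functions on $\Gamma$. For $k\ge k_0$, choose a maximal $r_k$-separated set $\{z_{kj}\}_j$ in $\Gamma_R$. Fix $\eta\in C_0^\infty(B_2(0))$ with $0\le\eta\le1$ and $\eta=1$ on $B_1(0)$, and set
\[
\eta_{kj}=\eta\circ\Pi_{z_{kj},r_k}^{-1},\quad\varphi_{kj}=\eta_{kj}\prod_{i<j}(1-\eta_{ki}).
\]
For each $k$ the balls $B_{Nr_k}(z_{kj})$ have bounded overlap. Hence $\varphi_{kj}$ is a bump at $(z_{kj},r_k)$, and $\sum_j\varphi_{kj}=1$ on $\Gamma_R$.

Let $\theta_\iota$, $\iota\in I_k$, be the functions $\chi\varphi_{k_0j}$ if $k=k_0$, and the non-zero products $\chi\varphi_{kj}\varphi_{k-1,i}$ if $k>k_0$. Each $\theta_\iota$ is a bump at $(z_{kj},r_k)$, supported in $B_\iota=B_{Nr_k}(z_{kj})$. For fixed $k$ these balls have bounded overlap. Given numbers $c_{kj}$, put $c_\iota=c_{k_0j}$ for $k=k_0$ and $c_\iota=c_{kj}-c_{k-1,i}$ for $k>k_0$. Then
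\begin{equation}\label{tele}
\sum_{l\le k}\sum_{\iota\in I_l}c_\iota\theta_\iota=\chi\sum_jc_{kj}\varphi_{kj}\quad\text{on }\Gamma.
\end{equation}
For an arbitrary sequence $c=(c_\iota)$, write
\[
\|c\|_p^p=\sum_k\varepsilon_k^p,\quad\varepsilon_k^p=r_k^{Q-sp}\sum_{\iota\in I_k}|c_\iota|^p.
\]
Observe that $Q-sp=m-\sigma p$.

\begin{lemma}\label{atoms}
Let $p>2$.

{\rm(i)} If $\|c\|_p<\infty$, then $\sum c_\iota\theta_\iota$ converges in $\cB_p$, and its norm is at most $N\|c\|_p$.

{\rm(ii)} For $g\in\cB_p$ there is a sequence $c$, linear in $g$, such that $\|c\|_p\le N\|g\|_{\cB_p}$ and $\chi g=\sum c_\iota\theta_\iota$. In particular, $\chi g$ is a limit in $\cB_p$ of functions from $\cC$.
\end{lemma}

\begin{proof}
For $l\ge0$, set
\[
M_l(g)^p=r_l^{-m}\iint_{\rho(z,z')<r_l}|g(z)-g(z')|^p\,d\mu\,d\mu.
\]
The double integral in Definition \ref{besov} is comparable to $\sum_lr_l^{-\sigma p}M_l(g)^p$.

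(i) Let $F_k=\sum_{I_k}c_\iota\theta_\iota$. By the bounded overlap, \eqref{bump}, and Lemma \ref{meas} (a),
\[
\|F_k\|_{L_p(\mu)}\le Nr_k^\sigma\varepsilon_k,\quad M_l(F_k)\le N\min\{1,r_l/r_k\}^sr_k^\sigma\varepsilon_k.
\]
Thus
\[
r_l^{-\sigma}M_l\Big(\sum_kF_k\Big)\le N\sum_k\min\{(r_k/r_l)^\sigma,(r_l/r_k)^{s-\sigma}\}\,\varepsilon_k.
\]
Since $0<\sigma<s$, Young's inequality for sequences gives the bound. The same bound applied to the tails gives the convergence.

(ii) Let $c_{kj}$ be the $\mu$-mean of $g$ over $B_{r_k}(z_{kj})$. By Jensen's inequality and Lemma \ref{meas} (a), $\varepsilon_{k_0}\le N\|g\|_{L_p(\mu)}$, and there is a fixed integer $k_1$ such that
\[
\varepsilon_k\le Nr_k^{-\sigma}M_{k-k_1}(g),\quad\Big\|g-\sum_jc_{kj}\varphi_{kj}\Big\|_{L_p(\Gamma_R,\mu)}\le NM_{k-k_1}(g)
\]
for $k>k_0$. The first estimate bounds $\|c\|_p$. The second one and \eqref{tele} identify the sum.
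\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Case 1: $p>2$. For $\iota\in I_{k_0}$, put $c_\iota=u_{\bar r}(z_{k_0j})$. For $k>k_0$, put $c_\iota=-\cL(u,h)$, where $\cL$ is from Lemma \ref{rep} with
\[
(z,r)=(z_{k-1,i},r_{k-1}),\quad(z',r')=(z_{kj},r_k).
\]
By H\"older's inequality, $r_k^{Q-sp}|c_\iota|^p\le N\int_{U_\iota}H^p$, where $U_\iota$ is the corresponding set $U(z,r)$. By \eqref{delta}, $\delta\simeq r_k$ on $U_\iota$. Hence the sets $U_\iota$ of all levels together have bounded overlap, and $\|c\|_p\le N\|H\|_{L_p}$. By Lemma \ref{atoms}, $\cP_p(u,h)=\sum c_\iota\theta_\iota$ defines a bounded operator. If $u\in\cC$ and $h=Yu$, then \eqref{tele} holds with $c_{kj}=u_{r_k}(z_{kj})$, and its right-hand side tends to $\chi u$ pointwise.

Case 2: $p<2$. Put $q=p'>2$. For $g\in\cB_q$, take $c$ from Lemma \ref{atoms} (ii) and define
\begin{equation}\label{defP}
(\cP_p(u,h),g)=\sum_\iota c_\iota\Big(\langle h,\theta_\iota\rangle+\int_{\cO_R}\omega^s\cR(u,h)\,Y\theta_\iota\Big).
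\end{equation}
If $\iota\in I_k$, then $\omega\le\delta\le Nr_k$ on $B_\iota\cap\cO$. By Lemma \ref{major} and \eqref{bump}, the series is absolutely bounded by
\[
N\int_{\cO_R}\big(H+|\cR(u,h)|\big)C,\quad C=\sum_k\sum_{\iota\in I_k}r_k^{-s}|c_\iota|1_{B_\iota\cap\cO}.
\]
Split $B_\iota\cap\cO$ into the layers $\{2^{-l-1}Nr_k<\delta\le2^{-l}Nr_k\}$, $l\ge0$. For fixed $l$, these layers have bounded overlap as $k$ and $\iota$ vary, and by Lemma \ref{meas} (b) each has measure at most $N2^{-2sl}r_k^Q$. Therefore
\[
\|C\|_{L_q}\le N\sum_l2^{-2sl/q}\|c\|_q\le N\|g\|_{\cB_q}.
\]
With Lemma \ref{hardy}, this shows that $\cP_p:Z_p\to\cB_q^*$ is bounded. If $u\in\cC$ and $h=Yu$, the expression in parentheses in \eqref{defP} equals $\int_\Gamma u\theta_\iota\,d\Sigma$. The sum is then $\int_\Gamma\chi ug\,d\Sigma$, as required.

Case 3: $p=2$. By \eqref{osc}, there is $K\ge1$ such that $|\nu-\nu(z_{kj})|\le Kr_k$ on $\supp\varphi_{kj}$. Let $\mathcal J$ be the set of pairs $(k,j)$ such that $|\nu(z_{kj})|\ge2Kr_k$ and, if $k>k_0$, also $|\nu(z_{kj})|\le7Kr_k$.

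Given $z\in\Gamma_R$ with $\nu(z)\ne0$, take the least $k\ge k_0$ with $|\nu(z)|\ge3Kr_k$. Every $j$ with $\varphi_{kj}(z)\ne0$ then satisfies $(k,j)\in\mathcal J$. Thus $\sum_{\mathcal J}\varphi_{kj}\ge1$ $\mu$-a.e.\ on $\Gamma_R$. For $(k,j)\in\mathcal J$, the function $\nu$ has constant sign on $\supp\varphi_{kj}$, and $\omega\simeq r_k$ on $\cO\cap\supp\varphi_{kj}$. In particular, these supports have bounded overlap in $\cO$.

For a finite set $\mathcal J'\subset\mathcal J$, put $\Theta=-\sum_{\mathcal J'}\sgn\nu(z_{kj})\,\varphi_{kj}$. Uniformly in $\mathcal J'$,
\begin{equation}\label{mult}
|\Theta|+\omega|\nabla_v\Theta|+\omega^{2s}|Y\Theta|\le N\quad\text{in }\cO.
\end{equation}
Since $\omega$ is Lipschitz in $v$, we have
\[
|\Theta(t,x,v)-\Theta(t,x,v')|\le N\min\{1,|v-v'|/\omega(t,x,v)\}.
\]
Hence $D_2^s\Theta\le N\omega^{-s}$ and $D_2^s(\Theta f)\le ND_2^sf+N\omega^{-s}|f|$. For $f=\chi u$ with $u\in\cC$, we obtain
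\begin{equation}\label{multest}
\int_\Gamma\Theta f^2\,d\Sigma=2\langle Yf,\Theta f\rangle+\int_\cO f^2Y\Theta\le N\|f\|_{\cW_2}^2+N\int_\cO\frac{f^2}{\omega^{2s}}.
\end{equation}
By Lemma \ref{hardy}, the right-hand side is at most $N\|u\|_{\cW_2}^2$. On $\Gamma$ we have $\nu=-|\nabla\psi|\,v\cdot\sn$, so that $\Theta\,d\Sigma=\sum_{\mathcal J'}\varphi_{kj}\,d\mu$. Monotone convergence gives $\|\chi u\|_{L_2(\mu)}\le N\|u\|_{\cW_2}$.

Thus the map $(u,Yu)\mapsto\chi u|_\Gamma$ extends to the closure of its domain in the Hilbert space $Z_2$. We define $\cP_2$ by composing it with the orthogonal projection onto that closure.
\end{proof}

\section{Extension operator}\label{exten}

\begin{proposition}\label{ext}
There is a bounded linear operator $\cS_\chi:\cB_p\to\cW_p$ such that $(\cT\cS_\chi g,u)=(g,\chi u)$ for all $u\in\cC$.
\end{proposition}

\begin{proof}
Let $g\in\cB_p$. By Proposition \ref{prop} with $p'$ in place of $p$, the map $(u,h)\mapsto(g,\cP_{p'}(u,h))$ is a functional on $X_{p'}\times X_p^*$ with norm at most $N\|g\|_{\cB_p}$. Since $X_p$ is reflexive, there are unique $f\in X_p$ and $f^*\in X_{p'}^*$ such that
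\[
(g,\cP_{p'}(u,h))=\langle f^*,u\rangle+\langle h,f\rangle.
\]
They depend linearly and boundedly on $g$. Taking $u\in\cC$ and $h=Yu$, we get
\begin{equation}\label{adj}
(g,\chi u)=\langle f^*,u\rangle+\int_\cO fYu.
\end{equation}
The left-hand side vanishes for $u\in C_0^\infty(\cO)$, so $Yf=f^*$ and $f\in\cW_p$. Now \eqref{adj} says that $\cT f=\chi g$. We set $\cS_\chi g=f$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Put $\cT_\chi f=\cP_p(f,Yf)$. Uniqueness follows from Lemma \ref{dense}. The two identities hold for smooth functions by the divergence theorem, and in general by the same lemma.

(ii) The operator is given by Proposition \ref{ext}. In case (H), $\cT_1\cS_1g$ and $g$ agree on $\cC$. For $p\ge2$, this means that they agree $\mu$-a.e. For $p<2$, they are equal because $\cC$ is dense in $\cB_{p'}$ by Lemma \ref{atoms} (ii).

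(iii) The set $\Omega^e=\bR^d\setminus\overline\Omega$ also satisfies Assumption \ref{dom}, up to a reflection in case (H). It has the same $\Gamma$, $\mu$, and $\rho$, while $\Sigma$ changes sign. Take a cut-off $\chi'$ which equals one on $\supp\chi$. By (i), and by (ii) for $\Omega^e$ and $\chi'$, there is $f^e$ in the space $\cW_p$ of $\Omega^e$ whose trace, as a functional, is $-\cT(\chi f)$. It depends linearly and boundedly on $f$. Let $\cE_\chi f$ be $\chi f$ in $\cO$ and $f^e$ outside. For $u\in C_0^\infty(\bR^{1+2d})$ the two traces cancel, and
\[
\int_{\bR^{1+2d}}(\cE_\chi f)\,Yu=-\langle Y(\chi f),u\rangle-\langle Yf^e,u\rangle.
\]
This is the required bound for $Y\cE_\chi f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We begin with necessity. Write $x=(x_1,x')=(x_1,x_2,x'')$, and similarly for other vectors. Suppose that, in a neighbourhood $V$ of the origin, $\Omega$ is the region above a $C^1$ graph $x_1=\Psi(x')$ with $\Psi(x')\simeq|x'|^{1+\alpha}$, where $0<\alpha\le1$. In (ii) we choose a domain with $\Psi=|x'|^{1+\alpha}$. In (i) this holds with $\alpha=1$, after a rigid motion, at a point where $\partial\Omega$ touches a circumscribed sphere.

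Let $F\not\equiv0$ be smooth and supported in a sufficiently small ball about $(0,1,0,0,1,0)$. For small $\ell>0$, put $y=x-x_2v/v_2$ and
\[
u=F\big(t-x_2/v_2,\ \ell^{-1-\alpha}y_1,\ \ell^{-1}y'',\ \ell^{-\alpha}v_1,\ v_2,\ v''\big)
\]
for $x\in V$, and $u=0$ otherwise. On $\overline\cO\cap\supp u$ we have
\[
|x_2|^{1+\alpha}\le Nx_1\le N\ell^{1+\alpha}+N\ell^\alpha|x_2|.
\]
Hence $|x'|\le N\ell$, $x_1\le N\ell^{1+\alpha}$, and $|v_1|\le N\ell^\alpha$ there. It follows that $u\in\cC$, $Yu=0$, $|\nabla_vu|\le N\ell^{-\alpha}$, and $u=0$ for $|v|>2$. With $M=\ell^{d-1+2\alpha}$, the set $\cO\cap\supp u$ has measure at most $N\ell M$. Interpolation between $L_2$ and $W_2^1$ in $v$ gives
\[
\|u\|_{\cW_2}^2\le N\ell^{1-2s\alpha}M.
\]

On $\{x_2=0\}$ the support of $u$ lies in $\cO$, and the integral of $u^2v_2$ over this hyperplane is comparable to $M$. The divergence theorem in $\cO\cap\{x_2>0\}$ therefore gives $\int_\Gamma u^2\,d\mu\ge M/N$. Also $\int_\Gamma u^2\,dt\,dS\,dv\le N\ell^{-\alpha}M$. By H\"older's inequality, the left-hand side of \eqref{weighted} is at least $\ell^{\alpha(\beta-1)}M/N$. Letting $\ell\to0$, we see that \eqref{weighted} implies
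\[
\alpha(\beta-1)\ge1-2s\alpha.
\]
This proves (ii) and the necessity in (i).

For the sufficiency in (i), we may take $\beta=2-2s$. Choose $\psi\in C^{1,1}$ and $\nu$ as in Section \ref{pre}. Let $\eta(x,v)\ge0$ be a smooth compactly supported function which equals one on $\partial\Omega\times\{|v|\le R\}$ and vanishes where $|\nabla\psi|<1$. Put
\[
\Theta=-\eta\,\nu\,(\nu^2+\varepsilon^2)^{-s}.
\]
Since $Y\nu$ is bounded on $\supp\eta$ and $2s<1$, the Lipschitz function $\Theta$ satisfies \eqref{mult} with $\omega=|\nu|$, uniformly in $\varepsilon$. So \eqref{multest} holds for $u$, with the last integral restricted to those $x$ at which $|\nabla\psi|\ge1$. For such $x$ we apply, in the direction $e$ of $\nabla\psi(x)$, the fractional Hardy inequality
\[
\int_{\bR^d}u^2\,|v\cdot e|^{-2s}\,dv\le N\|u\|_{W_2^s(\bR^d)}^2,\quad s<1/2.
\]
This gives $\int_\Gamma\Theta u^2\,d\Sigma\le N\|u\|_{\cW_2}^2$. As $\varepsilon\downarrow0$, the function $\Theta\,v\cdot\sn$ increases to $|\nabla\psi|^{1-2s}|v\cdot\sn|^{2-2s}$ on $\Gamma\cap\supp u$, and \eqref{weighted} follows.
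\end{proof}

\section{Boundary value problems}\label{app}

In this section $\Omega=\bR^d_+$ and $\chi\equiv1$. Thus $\cT=\cT_1$ and $\Gamma_-=\{x_1=0,\ v_1>0\}$. The first result covers local and non-local operators with measurable coefficients. For $s=1$, results of this type are known; see \cite{NV,Val}.

\begin{theorem}[Energy solutions]\label{L2}
Let $0<s\le1$, and let $\cA:X_2\to X_2^*$ be bounded and linear with $\langle\cA u,u\rangle\ge\kappa\|u\|_{X_2}^2$, $\kappa>0$. For $h\in X_2^*$, the problem
\[
Yf+\cA f=h\ \text{ in }\cO,\quad\cT f=g\ \text{ on }\Gamma_-
\]
has a solution $f\in\cW_2$ if and only if $g\in L_2(\Gamma_-,\mu)$. The solution is unique, and
\[
\|f\|_{\cW_2}\simeq\|h\|_{X_2^*}+\|g\|_{L_2(\Gamma_-,\mu)}.
\]
\end{theorem}

\begin{proof}
The necessity and the lower bound for $\|f\|_{\cW_2}$ follow from Theorem \ref{main} (i). The upper bound and uniqueness follow from \eqref{green} with $u=f$.

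For existence, use test functions $u\in\cC$ vanishing on $\Gamma_+$. The form $E(f,u)=\langle\cA f,u\rangle-\int_\cO fYu$ is continuous in $f\in X_2$, and
\[
E(u,u)\ge\kappa\|u\|_{X_2}^2+\tfrac12\|u\|_{L_2(\Gamma_-,\mu)}^2.
\]
By Lions' version of the Lax--Milgram lemma \cite[Chapter III]{Lions}, there is $f\in X_2$ with $E(f,u)=\langle h,u\rangle+\int_{\Gamma_-}gu\,d\mu$ for all such $u$. Then $Yf=h-\cA f$ and $(\cT f,u)=\int_{\Gamma_-}gu\,d\Sigma$.
\end{proof}

For $p>2$, define $\cB_p(\Gamma_-)$ as in Definition \ref{besov}, with all integrals taken over $\Gamma_-$.

\begin{theorem}[$L_p$ solutions]\label{Lp}
Let $s=1$, and let $A(z)$ be a measurable matrix with $A\xi\cdot\xi\ge\kappa|\xi|^2$ and $|A|\le1/\kappa$. There is $\varepsilon=\varepsilon(d,\kappa)>0$ such that, for $2<p<2+\varepsilon$ and $F,F_0\in L_p(\cO)$, the problem
\begin{equation}\label{pde}
Yf-\Div_v(A\nabla_vf)+f=\Div_vF+F_0\ \text{ in }\cO,\quad\cT f=g\ \text{ on }\Gamma_-
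\end{equation}
has a solution $f\in\cW_p$ if and only if $g\in\cB_p(\Gamma_-)$. The solution is unique, and
\[
\|f\|_{\cW_p}\le N\big(\|F\|_{L_p}+\|F_0\|_{L_p}+\|g\|_{\cB_p(\Gamma_-)}\big),\quad N=N(d,\kappa,p).
\]
\end{theorem}

We use Gehring's lemma in the following form \cite[Theorem 3.3]{ZG}, where $(K)_B$ denotes the mean of $K$ over $B$. Let $1<q<2$ and $\Lambda>1$. Suppose that non-negative functions $K\in L_{2,\mathrm{loc}}$ and $\Phi\in L_{p,\mathrm{loc}}$ on a doubling metric measure space satisfy
\begin{equation}\label{rh}
(K^2)_B\le b\,(K^q)_{\Lambda B}^{2/q}+b\,(\Phi^2)_{\Lambda B}+\theta\,(K^2)_{\Lambda B}
\end{equation}
for all balls $B$. There is $\theta_0>0$, independent of $b$, such that if $\theta\le\theta_0$ and $2<p<2+\varepsilon$, then
\begin{equation}\label{gehring}
(K^p)_B^{1/p}\le N(K^2)_{\Lambda B}^{1/2}+N(\Phi^p)_{\Lambda B}^{1/p}.
\end{equation}
Here $\varepsilon>0$ depends only on $b$, $q$, $\Lambda$, and the doubling constant. The lemma applies to kinetic balls, after enlarging $\Lambda$, because a power of $\rho$ is comparable to a metric.

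\begin{proof}[Proof of Theorem \ref{Lp}]
The necessity follows from Theorem \ref{main} (i). Let $g\in\cB_p(\Gamma_-)$. The reflection $z\mapsto\bar z$ in $v_1$ preserves $\mu$ and $\rho$ on $\Gamma$, and $\rho(z,\bar z')\le N\rho(z,z')$ for $z\in\Gamma_-$, $z'\in\Gamma_+$. So the even extension of $g$ lies in $\cB_p$, with comparable norm. After subtracting its image under $\cS_1$, we may assume that $g=0$.

Let $f\in\cW_2$ or $f\in\cW_p$ solve \eqref{pde} with $g=0$. Put $K=|f|+|\nabla_vf|$ and $\Phi=|F|+|F_0|$, extended by zero outside $\cO$. Fix $z\in\overline\cO$, write $B_r=B_r(z)$, and let $\eta_{z,r}=\eta\circ\Pi_{z,r}^{-1}$ with $\eta$ as in Section \ref{trace}. For $c\in\bR$, the function $\eta_{z,r}(f-c)$ lies in $\cW_2$, and its trace on $\Gamma_-$ is $-c\,\eta_{z,r}$. We apply \eqref{green} to it, drop the non-negative integral over $\Gamma_+$, and use the equation and Young's inequality. This gives, for all $r>0$,
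\begin{equation}\label{cacc}
\int_{B_r}K^2\le N\int_{B_{2r}\cap\cO}\Big(\frac{|f-c|^2}{r^2}+c^2+\Phi^2\Big)+Nc^2\mu(\Gamma_-\cap B_{2r}).
\end{equation}
If $\Phi=0$, take $c=0$ and iterate. Since $\int_{B_r}K^2$ grows at most polynomially, we get $f=0$. This proves uniqueness.

Now let $\Phi\in L_2\cap L_p$, and let $f\in\cW_2$ be the solution from Theorem \ref{L2}. We claim that \eqref{rh} holds with $q=2Q/(Q+1)$. It suffices to consider balls centred in $\overline\cO$. For $r\ge r^*$ with $r^*$ large, it follows from \eqref{cacc} with $c=0$.

Let $r<r^*$. On the half space, Lemmas \ref{meas} and \ref{rep} hold for all these radii, with $H=K+\Phi$. The constants in the estimates depend on $r^*$, but the factors by which the balls are dilated do not. Take $c=f_r(z)$, and let $\Lambda_1$ be such that $B_{\Lambda_1r}$ contains the supports of all cut-offs used below. Put $\cM=(H^q)_{B_{\Lambda r}}^{1/q}$, where $\Lambda$ is large in terms of $\Lambda_1$. Then $|c|\le N\cM$. At a Lebesgue point $\zeta\in B_{\Lambda_1r}\cap\cO$, Lemma \ref{rep} and telescoping give
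\[
|f(\zeta)-c|\le N\sum_{l\ge0}(2^{-l}r)^{1-Q}\int_{B_{N2^{-l}r}(\zeta)}H.
\]
Since $Q(1/q-1/2)=1/2$, Young's inequality bounds the $L_2(B_{\Lambda_1r})$ norm of the $l$-th term by $N2^{-l/2}r^{1+Q/2}\cM$. Hence
\begin{equation}\label{sp}
\int_{B_{\Lambda_1r}\cap\cO}|f-c|^2\le Nr^{Q+2}\cM^2.
\end{equation}

Suppose that $B_{2r}$ contains a point of $\Gamma_-$. Let $z'$ be this point with $v_1$ increased by $2r$, and let $\varphi=\eta_{z',r}$. Then $\varphi=0$ on $\Gamma_+$, and $\int_\Gamma\varphi\,d\mu\ge r^m/N$. Since $(\cT f,\varphi)=0$, Lemma \ref{major} and \eqref{sp} give
\[
|c|\int_\Gamma\varphi\,d\mu=\Big|\langle Yf,\varphi\rangle+\int_\cO(f-c)Y\varphi\Big|\le Nr^{Q-1}\cM.
\]
Thus $|c|\le Nr\cM$, and the last term in \eqref{cacc} is at most $Nr^Q\cM^2$. If $B_{2r}$ does not meet $\Gamma_-$, that term is zero. In either case, \eqref{cacc} and \eqref{sp} yield \eqref{rh}.

Multiply \eqref{gehring} by $|B|^{1/p}$ and let the radius of $B$ tend to infinity. Since $K\in L_2$, we obtain $\|K\|_{L_p}\le N\|\Phi\|_{L_p}$. The equation then gives $\|f\|_{\cW_p}\le N\|\Phi\|_{L_p}$. For general $F,F_0\in L_p$, we approximate them by functions in $L_2\cap L_p$ and use the continuity of $\cT$ on $\cW_p$.
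\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, and M. Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE}, 17, 2024.

\bibitem{AN} P. Auscher and L. Niebel. Kinetic Sobolev spaces. arXiv:2603.17491.

\bibitem{BG} M. S. Baouendi and P. Grisvard. Sur une \'equation d'\'evolution changeant de type. \emph{J. Funct. Anal.}, 2:352--367, 1968.

\bibitem{Bog} M. E. Bogovski\u{\i}. Solution of the first boundary value problem for an equation of continuity of an incompressible medium. \emph{Dokl. Akad. Nauk SSSR}, 248:1037--1040, 1979.

\bibitem{Bou} F. Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.}, 81:1135--1159, 2002.

\bibitem{DGN} D. Danielli, N. Garofalo, and D.-M. Nhieu. Non-doubling Ahlfors measures, perimeter measures, and the characterization of the trace spaces of Sobolev functions in Carnot--Carath\'eodory spaces. \emph{Mem. Amer. Math. Soc.}, 182, 2006.

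\bibitem{DMNZ} H. Dietert, C. Mouhot, L. Niebel, and R. Zacher. Critical trajectories in kinetic geometry. Preprint, 2025.

\bibitem{ES} H. Egger and M. Schlottbom. A trace theorem for spherical kinetic Sobolev spaces on $\rho$-convex domains. arXiv:2608.19027.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, and A. Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. arXiv:1607.08068.

\bibitem{GIM} J. Guerand, C. Imbert, and C. Mouhot. Gehring's lemma for kinetic Fokker--Planck equations. arXiv:2410.04933.

\bibitem{JW} A. Jonsson and H. Wallin. \emph{Function spaces on subsets of $\bR^n$}. Math. Rep., 2, 1984.

\bibitem{KKW} D. Kim, K.-H. Kim, and K. Woo. Trace theorem and non-zero boundary value problem for parabolic equations in weighted Sobolev spaces. arXiv preprint, May 2021.

\bibitem{KW} K. Kim and M. Weidner. Kinetic Fokker--Planck equations with Maxwell boundary conditions. arXiv:2607.20076.

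\bibitem{Lions} J.-L. Lions. \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}. Springer, 1961.

\bibitem{NV} L. Niebel and L. Valentini. Sharp kinetic trace theory. arXiv:2607.24708.

\bibitem{OS} Z. Ouyang and L. Silvestre. Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain. arXiv:2305.02392.

\bibitem{Sil} L. Silvestre. H\"older estimates for kinetic Fokker--Planck equations up to the boundary. arXiv:2206.12387.

\bibitem{Val} L. Valentini. Well-posedness of the Kolmogorov--Fokker--Planck equation on bounded domains. arXiv:2606.19198.

\bibitem{ZG} A. Zatorska-Goldstein. Very weak solutions of nonlinear subelliptic equations. \emph{Ann. Acad. Sci. Fenn. Math.}, 30:407--436, 2005.

\end{thebibliography}

\end{document}
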